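\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\NL}{\mathfrak{NjL}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ac}{\textup{!`}}

\begin{document}

\title[The minimal model for Nijenhuis Lie algebras]{A short proof of the minimal model theorem for Nijenhuis Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Song, Wang, Zhang and Zhou introduced a differential graded (=dg) operad $\NL_\infty$ and identified it as the minimal model of the operad $\NL$ of Nijenhuis Lie algebras. We give a short, self-contained proof of their theorem. The identity $\partial^2=0$ comes from one division with remainder. Counting the operators between the root of a tree and its leaves then degenerates the Nijenhuis relation to $[P(a),P(b)]=0$, and the homology of the degenerate complex is read off from two-term acyclic complexes and the boundary of a simplex. The proof needs no monomial order, Gr\"obner basis, explicit homotopy or Morse matching.
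\end{abstract}

\subjclass[2020]{17B40, 18M60, 18M70}

\keywords{homotopy Nijenhuis Lie algebra, minimal model, Nijenhuis Lie algebra, operad}

\maketitle

\tableofcontents

\section*{Introduction}

A Nijenhuis Lie algebra consists of a Lie algebra $\mathfrak g$ and a linear map $P:\mathfrak g\to\mathfrak g$ such that
\begin{equation}\label{Eq: Nijenhuis}
[P(a),P(b)]-P[P(a),b]-P[a,P(b)]+P^2[a,b]=0, \qquad a,b\in\mathfrak g.
\end{equation}
The identity goes back to the work of Nijenhuis \cite{Nij51} on $(1,1)$-tensors, and Kosmann-Schwarzbach and Magri \cite{KM90} studied it on abstract Lie algebras. It is cubic in the operations, so quadratic Koszul duality \cite{GK94} does not provide a resolution of the corresponding operad $\NL$. Song, Wang, Zhang and Zhou found an explicit dg operad $\NL_\infty$ and showed that it is the minimal model of $\NL$ \cite[Theorem~8.2]{SWZZ25}. This theorem underlies their definition of homotopy Nijenhuis Lie algebras and their deformation theory.

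The proof in \cite{SWZZ25} rests on two earlier papers. The identity $\partial^2=0$ is deduced from a computation with braces for Nijenhuis associative algebras \cite{SWZZ24}. For the homology, a monomial order on shuffle trees is constructed, the leading terms of the differential are found, and the reader is referred to the homotopy built by Wang and Zhou for Rota-Baxter associative algebras \cite{WZ24}. That method was inspired by the work of Dotsenko and Khoroshkin on operads with a Gr\"obner basis \cite{DK13}. Recently, Chen, Wang and Zhou \cite{CWZ26} treated Rota-Baxter Lie algebras by algebraic Morse theory, again starting from an order on shuffle tree monomials.

In this paper, we prove the theorem directly, with non-planar trees. For $\partial^2=0$, we observe that the differential of the higher operators is a remainder in a division of polynomials in an auxiliary variable $\lambda$. For the homology, we filter by the number of operators lying below the leaves. This keeps only the first term of \eqref{Eq: Nijenhuis} and its higher analogues. The higher operators then cancel against the brackets all of whose arguments begin with $P$. In each remaining tree, either the root is $P$ and can be removed, or some leaf is joined to the root by brackets alone, and cutting along this path gives an induction. Beyond the definitions, we use only the K\"unneth formula, long exact sequences and the cohomology of a sphere.

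Some ingredients have precedents. The variable $\lambda$ is suggested by the classical fact that $\lambda+P$ carries a deformed bracket, linear in $\lambda$, to the original one; see \cite{KM90}. An approach to Nijenhuis operators on $L_\infty$-algebras through a morphism identity, without $\lambda$, is taken in \cite{BBZ26}. The complexes in the proof of Lemma~\ref{Lem: admissible} are the simplest case of the inclusion--exclusion complexes of \cite{DK13}. For trees without operators, cutting along the path to a fixed leaf is a folklore way of proving that the Lie operad is Koszul. Our contribution is the division argument and the depth filtration, which reduce the whole theorem to these elementary devices.

Section~\ref{Sec: notations} fixes the conventions. Section~\ref{Sec: dg operad} recalls $\NL_\infty$ and shows that its differential squares to zero. Section~\ref{Sec: minimal model} computes its homology and proves the theorem.

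\section{Notations}\label{Sec: notations}

We work over a field $\bfk$ of characteristic $0$, with homological grading and the Koszul sign rule. Operads are symmetric and vanish in arity $0$; our reference is \cite{LV12}. We write $\calF(M)$ for the free operad on an $\bbS$-module $M$, and $\calP(I)$ for the operations of an operad $\calP$ with inputs labeled by a finite set $I$.

Trees are rooted and non-planar, with the root at the bottom and the leaves labeled bijectively by a nonempty finite set. Leaves are not counted as vertices, and the tree without vertices is allowed. The children of a vertex are the vertices and leaves immediately above it, and their number is its arity. The blocks of a partition are nonempty.

\begin{defn}
The operad $\NL$ is generated by an antisymmetric binary operation $\mu=[-,-]$ and a unary operation $P$, subject to the Jacobi identity and Relation~\eqref{Eq: Nijenhuis}.
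\end{defn}

\begin{defn}\cite{DCV13}\label{Def: minimal}
A minimal model of an operad $\calP$ is a surjective quasi-isomorphism of dg operads $(\calF(M),\partial)\to\calP$ such that
\begin{enumerate}
\item[(i)] $\partial(M)$ lies in the span of the trees with at least two vertices;
\item[(ii)] there is a decomposition $M=\bigoplus_{k\geqslant1}M_{(k)}$ with $\partial(M_{(k+1)})\subset\calF(M_{(1)}\oplus\cdots\oplus M_{(k)})$ for all $k\geqslant 1$.
\end{enumerate}
\end{defn}

A minimal model is unique up to isomorphism when it exists \cite{DCV13}. All our filtration arguments are instances of the following standard fact.

\begin{lem}\label{Lem: filtration}
Let $(C,\partial)$ be a finite-dimensional complex with a homogeneous basis, and let $\nu$ be an integer-valued function on this basis. Assume that $\partial(b)$ involves only basis elements $b'$ with $\nu(b')\geqslant\nu(b)$, and let $\partial'$ be the part of $\partial$ that preserves $\nu$. Then $(C,\partial')$ is a complex, and $\rmH_j(C,\partial')=0$ implies $\rmH_j(C,\partial)=0$.
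\end{lem}

\begin{proof}
The basis elements with $\nu\geqslant m$ span a subcomplex $C^m$, and $(C,\partial')=\bigoplus_m C^m/C^{m+1}$. The long exact sequences give $\rmH_j(C^m)=0$ by descending induction on $m$.
\end{proof}

\section{The dg operad of homotopy Nijenhuis Lie algebras}\label{Sec: dg operad}

In this section, we recall the construction of $\NL_\infty$ and prove that it is a dg operad.

\subsection{Generators and differential}\

Let $\calO$ be the free graded operad on $\bbS_n$-invariant operations $x_n$ $(n\geqslant2)$ of degree $-1$ and $y_n$ $(n\geqslant1)$ of degree $0$, where $n$ is the arity. A basis of $\calO(I)$ is given by the trees with leaf set $I$ whose vertices are $x$-vertices, of arity at least $2$, or $y$-vertices, of arity at least $1$. The sign of a basis element is fixed by ordering its $x$-vertices.

For a generator $f$, the shuffle brace $f\{g_1,\dots,g_k\}$ is the sum of the operations
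\[
f\big(g_1(S_1),\dots,g_k(S_k),\text{the remaining inputs}\big)
\]
over all disjoint sets of inputs $S_1,\dots,S_k$ of the appropriate sizes with $\min S_1<\dots<\min S_k$. Each $S_j$ is read in increasing order. Let $\partial$ be the derivation of $\calO$ of degree $-1$ given by
\begin{align}
\partial x_n&=-\sum_{j=2}^{n-1}x_{n-j+1}\{x_j\},\label{Eq: dx}\\
\partial y_n&=-\sum_{\substack{r_1+\cdots+r_p=n\\ p\geqslant2,\ r_1,\dots,r_p\geqslant1}}\ \sum_{t=0}^{p}(-1)^t\,
y_{r_1}\Big\{\cdots y_{r_t}\big\{x_p\{y_{r_{t+1}},\dots,y_{r_p}\}\big\}\cdots\Big\}.\label{Eq: dy}
\end{align}
A tree in \eqref{Eq: dy} has a single $x$-vertex, of arity $p$. Below it is a chain of $t$ $y$-vertices whose other children are leaves. Exactly $t$ children of the $x$-vertex are leaves, and the other $p-t$ are $y$-vertices carrying only leaves. Every tree of this form occurs exactly once, so $\partial y_n$, like $\partial x_n$, is $\bbS_n$-invariant.

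\begin{defn}\cite[Definition 8.1]{SWZZ25}
The dg operad $\NL_\infty$ is the operadic suspension of $(\calO,\partial)$:
\[
\NL_\infty(n)=s^{n-1}\calO(n)\otimes\mathrm{sgn}_n .
\]
Thus an $\NL_\infty$-algebra on $V$ is an $\calO$-algebra on $sV$. The generators corresponding to $x_n$ and $y_n$ are denoted by $\mu_n$ and $P_n$. They have degrees $n-2$ and $n-1$.
\end{defn}

In the notation of \cite[Section 7]{SWZZ25}, $(\calO,\partial)$ is the cobar construction of $\mathscr{S}(\NL^{\ac})$, and $\NL_\infty$ is that of $\NL^{\ac}=\mathscr{S}(\NL^{\ac})\otimes_{\rmH}\mathcal{S}^{-1}$. This agrees with the description above because the cobar construction commutes with operadic suspension. The assertion that $\NL^{\ac}$ is a homotopy cooperad is equivalent to $\partial^2=0$, which we now prove.

\subsection{The differential as a remainder}\

Let $z$ be a variable of degree $0$ and $\lambda$ a scalar variable. Consider
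\[
A=\prod_{n\geqslant1}\calO(n)_{\bbS_n}[\lambda],
\]
the free $\calO$-algebra on $z$ over $\bfk[\lambda]$, completed with respect to the number of occurrences of $z$. In characteristic $0$, an invariant operation $f_n\in\calO(n)$ is determined by $f_n(z,\dots,z)\in A$. For a family $f=(f_n)$ of invariant operations of a common degree and $a,b\in A$ with $|a|=0$, put
\[
f(a)=\sum_n\frac1{n!}f_n(a,\dots,a),\qquad f'(a)\,b=\sum_n\frac1{(n-1)!}f_n(b,a,\dots,a).
\]
We apply this to $x=(x_n)$, $y=(y_n)$ and their images under $\partial$ and $\partial^2$. Set
\[
\varphi=\lambda z+y(z),\qquad D=y'(z):A\to A.
\]
For $a=\sum_t\lambda^ta_t\in A$, with the $a_t$ independent of $\lambda$, define
\[
\ev(a)=\sum_t(-D)^ta_t .
\]
The sum converges because $D$ does not decrease the number of occurrences of $z$. The map $\ev$ fixes the elements independent of $\lambda$ and vanishes on $(\lambda+D)A$. Moreover,
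\[
a-\ev(a)=(\lambda+D)\sum_{i,j\geqslant0}\lambda^i(-D)^ja_{i+j+1}.
\]
So $\ev(a)$ is the remainder of $a$ on division by $\lambda+D$.

We now rewrite \eqref{Eq: dx} and \eqref{Eq: dy}. An $n$-element set has $n!/(t!\,r_1!\cdots r_k!)$ sequences of disjoint subsets of sizes $r_1,\dots,r_k$, where $t=n-\sum r_j$. After summing over the sizes, the condition on the minima in a shuffle brace divides this count by $k!$. Hence, under $f\mapsto f(z)$, the operation $\sum_r y_r\{-\}$ becomes $D$, and the sum of all the $x_p\{y_{r_{t+1}},\dots,y_{r_p}\}$ with a given $t$ becomes
\[
\sum_p\frac{1}{t!\,(p-t)!}\,x_p\big(\underbrace{z,\dots,z}_{t},\underbrace{y(z),\dots,y(z)}_{p-t}\big),
\]
which is the coefficient of $\lambda^t$ in $x(\varphi)$. The same count with $k=1$ applies to \eqref{Eq: dx}. We obtain, for every $a\in A$ of degree $0$,
\begin{equation}\label{Eq: series}
(\partial x)(a)=-x'(a)\,x(a),\qquad (\partial y)(z)=-\ev\big(x(\varphi)\big).
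\end{equation}

\begin{prop}\label{Prop: square}
We have $\partial^2=0$.
\end{prop}

\begin{proof}
Write $x(\varphi)=(\lambda+D)R+\ev(x(\varphi))$ with $R\in A$ of degree $-1$. As $A$ is free, $\partial$ extends to a continuous $\bfk[\lambda]$-linear derivation $\delta$ of the $\calO$-algebra $A$ with $\delta z=-R$. Its square is an even derivation extending $\partial^2$. Thus, for $|a|=0$,
\[
\delta\big(f(a)\big)=(\partial f)(a)+(-1)^{|f|}f'(a)\,\delta a,\qquad
\delta^2\big(f(a)\big)=(\partial^2f)(a)+f'(a)\,\delta^2a.
\]
By \eqref{Eq: series},
\begin{align*}
\delta\varphi&=(\partial y)(z)+(\lambda+D)\,\delta z=-x(\varphi),\\
\delta\big(x(\varphi)\big)&=-x'(\varphi)\,x(\varphi)-x'(\varphi)\,\delta\varphi=0.
\end{align*}
Therefore $\delta^2\varphi=0$, that is,
\[
(\partial^2y)(z)+(\lambda+D)\,\delta^2z=0.
\]
Applying $\ev$ gives $(\partial^2y)(z)=0$, so $\partial^2y_n=0$ for all $n$. We also have $0=\delta^2(x(\varphi))=(\partial^2x)(\varphi)$. In the part of this series with $n$ occurrences of $z$, the coefficient of $\lambda^n$ is $(\partial^2x_n)(z,\dots,z)/n!$, so $\partial^2x_n=0$. The derivation $\partial^2$ thus vanishes on all generators.
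\end{proof}

\section{The minimal model of the Nijenhuis Lie operad}\label{Sec: minimal model}

In this section, we prove the following theorem, which is \cite[Theorem 8.2]{SWZZ25}.

\begin{thm}\label{Thm: main}
The assignment $\mu_2\mapsto\mu$, $P_1\mapsto P$, with all other generators sent to $0$, defines a morphism of dg operads $\NL_\infty\to\NL$ which makes $\NL_\infty$ the minimal model of $\NL$.
\end{thm}

We compute in $\calO$. Call a complex spanned by trees with leaf set $I$ \emph{pure} if its homology vanishes outside degree $1-|I|$. This degree of $\calO(I)$ corresponds to degree $0$ of $\NL_\infty(I)$, so the main point is that $(\calO(I),\partial)$ is pure.

\subsection{Filtering by depth}\

The \emph{depth} $d_i$ of a leaf $i$ of a tree is the number of $y$-vertices below it. Let $\partial_0$ be the derivation of $\calO$ obtained by keeping only the terms with $t=0$ in \eqref{Eq: dy}:
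\begin{equation}\label{Eq: d0}
\partial_0x_n=\partial x_n,\qquad
\partial_0y_n=-\sum_{p=2}^n\ \sum_{\{S_1,\dots,S_p\}}x_p\big(y_{|S_1|}(S_1),\dots,y_{|S_p|}(S_p)\big).
\end{equation}
Here $\{S_1,\dots,S_p\}$ runs over the partitions of the inputs into $p$ blocks. For $d=(d_i)_{i\in I}\in\mathbb{N}^I$, let $C(I,d)\subset\calO(I)$ be the span of the trees with these depths. It is finite-dimensional, since such a tree has fewer than $|I|$ $x$-vertices and at most $\sum d_i$ $y$-vertices.

\begin{lem}\label{Lem: depth}
Each $(C(I,d),\partial_0)$ is a complex. If it is pure for every $d$, then $(\calO(I),\partial)$ is pure.
\end{lem}

\begin{proof}
In a term of \eqref{Eq: dy} with $t=0$, every leaf has depth $1$, as it does in $y_n$. In a term with $t\geqslant1$, the root is a $y$-vertex and there are $p-1\geqslant1$ further $y$-vertices, so every leaf has depth at least $1$ and some leaf has depth at least $2$. The terms of \eqref{Eq: dx} contain no $y$-vertex. Consequently, on any tree, $\partial_0$ preserves each $d_i$, while $\partial-\partial_0$ strictly increases $\nu=\sum_i d_i$.

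The sum of the arities of the $y$-vertices is preserved by $\partial$, because $r_1+\dots+r_p=n$ in \eqref{Eq: dy}. Fixing this sum splits $\calO(I)$ into finite-dimensional complexes. Apply Lemma~\ref{Lem: filtration} to each of them.
\end{proof}

\subsection{Reduction to admissible trees}\

Call a $y$-vertex \emph{wide} if its arity is at least $2$, and an $x$-vertex \emph{full} if all its children are $y_1$-vertices. A tree is \emph{admissible} if it has no wide vertex and no full vertex. Let $J(I,d)\subset C(I,d)$ be the span of the trees that are not admissible.

\begin{lem}\label{Lem: admissible}
The subspace $J(I,d)$ is an acyclic subcomplex of $(C(I,d),\partial_0)$.
\end{lem}

\begin{proof}
For $n\geqslant2$, Equation~\eqref{Eq: d0} reads
\[
\partial_0y_n=-x_n(y_1,\dots,y_1)+(\text{trees with a wide vertex}).
\]
So the non-admissible trees span the operadic ideal generated by the $y_n$ and $\partial_0y_n$ with $n\geqslant2$. This ideal is stable under $\partial_0$.

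Apply Lemma~\ref{Lem: filtration}, with $\nu$ the number of vertices of arity at least $2$. The terms $y_n\mapsto-x_n(y_1,\dots,y_1)$ preserve $\nu$, and all other terms of $\partial_0$ increase it. For a tree $T$, let $\overline T$ be the tree obtained by replacing every wide vertex $y_n$ by $x_n(y_1,\dots,y_1)$.

Fix a tree $U$ without wide vertices, and let $F$ be its set of full vertices. The subtrees $x_n(y_1,\dots,y_1)$ at the vertices of $F$ have no vertex in common. Hence the trees $T$ with $\overline T=U$ are obtained by choosing, independently for each vertex of $F$, whether to contract its subtree to $y_n$. Under the $\nu$-preserving differential they span, up to a shift of degree, the tensor product over $F$ of the two-term complexes
\[
\bfk\,y_n\xrightarrow{\ \sim\ }\bfk\,x_n(y_1,\dots,y_1).
\]
This product is acyclic when $F\neq\varnothing$. Since $T$ is non-admissible exactly when $\overline T$ has a full vertex, $J(I,d)$ is the direct sum of these acyclic complexes.
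\end{proof}

\subsection{The homology of admissible trees}\

The quotient $N(I,d)=C(I,d)/J(I,d)$ has the admissible trees as a basis. By Lemma~\ref{Lem: admissible}, it has the same homology as $C(I,d)$. Its differential splits one $x$-vertex into two according to \eqref{Eq: dx} and discards the non-admissible trees.

\begin{lem}\label{Lem: pure}
Every complex $N(I,d)$ is pure.
\end{lem}

\begin{proof}
We use induction on $|I|+\sum_i d_i$. If $|I|=1$, the only tree is a power of $y_1$, which has degree $0$. Assume $|I|\geqslant2$.

\smallskip
\emph{Case 1: all the depths are positive.} In an admissible tree, every $x$-vertex has a child that is a leaf or an $x$-vertex. If the root were an $x$-vertex, following such children would lead to a leaf of depth $0$. So the root is $y_1$. Removing it gives an isomorphism of complexes $N(I,d)\cong N(I,(d_i-1)_{i\in I})$, and the induction hypothesis applies.

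\smallskip
\emph{Case 2: $d_i=0$ for some $i$.} Fix such an $i$. The path from the root to the leaf $i$, which we call the \emph{trunk}, consists of $k\geqslant1$ $x$-vertices. None of them is full, since its child on the trunk is an $x$-vertex or the leaf $i$. The subtrees attached to the trunk, which may be single leaves, are its \emph{branches}. An admissible tree with depths $d$ is therefore the same as the following data:
\begin{itemize}
\item a partition $\pi$ of $I\setminus\{i\}$, formed by the leaf sets of the branches;
\item for each $S\in\pi$, an admissible tree with leaf set $S$ and depths $d|_S$;
\item an ordered partition $(\pi_1,\dots,\pi_k)$ of the set $\pi$, where $\pi_j$ lists the branches attached to the $j$-th vertex of the trunk.
\end{itemize}
To fix signs, order the $x$-vertices by listing the trunk from the root upwards, and then the branches in a fixed order.

The differential has three kinds of terms. It may act inside a branch. It may split a vertex of the trunk into two vertices of the trunk. Finally, it may split a vertex of the trunk so that the upper vertex lies off the trunk, which merges at least two branches. The first two kinds preserve $\pi$, and the third decreases $|\pi|$. By Lemma~\ref{Lem: filtration} with $\nu=-|\pi|$, it suffices to prove that each complex
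\begin{equation}\label{Eq: tensor}
K(\pi)\otimes\bigotimes_{S\in\pi}N(S,d|_S)
\end{equation}
is pure. Here $K(\pi)$ has the ordered partitions $(\pi_1,\dots,\pi_k)$ as a basis, in degree $-k$, and its differential is
\[
(\pi_1,\dots,\pi_k)\longmapsto\sum_{j=1}^k(-1)^j\sum_{\substack{\pi_j=\pi'\sqcup\pi''\\ \pi',\pi''\neq\varnothing}}(\pi_1,\dots,\pi_{j-1},\pi',\pi'',\pi_{j+1},\dots,\pi_k).
\]

Identify $(\pi_1,\dots,\pi_k)$ with the chain
\[
\pi_1\subset\pi_1\cup\pi_2\subset\dots\subset\pi_1\cup\dots\cup\pi_{k-1}
\]
of nonempty proper subsets of $\pi$. These chains are the $(k-2)$-simplices of the barycentric subdivision of the boundary of the simplex with vertex set $\pi$, and splitting $\pi_j$ inserts a subset in the $j$-th place. Up to an overall sign and a regrading, $K(\pi)$ is thus the augmented cochain complex of a sphere of dimension $|\pi|-2$, the sphere being empty if $|\pi|=1$. Its homology lies in $k=|\pi|$, that is, in degree $-|\pi|$.

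Each $N(S,d|_S)$ is pure by induction. By the K\"unneth formula, the homology of \eqref{Eq: tensor} lies in degree
\[
-|\pi|+\sum_{S\in\pi}(1-|S|)=1-|I|. \qedhere
\]
\end{proof}

\subsection{Proof of the theorem}\

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
By Proposition~\ref{Prop: square}, $\NL_\infty$ is a dg operad. By Lemmas~\ref{Lem: depth}, \ref{Lem: admissible} and \ref{Lem: pure}, its homology is concentrated in degree $0$.

The operad $\NL_\infty$ is nonnegatively graded. Its part of degree $0$ is free on $\mu_2$ and $P_1$, and its part of degree $1$ is spanned by the trees with one vertex $\mu_3$ or $P_2$ and all other vertices $\mu_2$ or $P_1$. Hence $\rmH_0(\NL_\infty)$ is generated by $\mu_2$ and $P_1$, with relations $\partial\mu_3$ and $\partial P_2$. Now
\begin{align*}
-\partial x_3&=x_2(x_2(1,2),3)+x_2(x_2(1,3),2)+x_2(x_2(2,3),1),\\
-\partial y_2&=x_2(y_1,y_1)-y_1x_2(y_1,\id)-y_1x_2(\id,y_1)+y_1y_1x_2 .
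\end{align*}
After operadic suspension, $\mu_2$ is antisymmetric and these become, up to sign, the Jacobi identity and Relation~\eqref{Eq: Nijenhuis}. So $\rmH_0(\NL_\infty)\cong\NL$. The map in the statement is the projection onto $\rmH_0$, and it is a surjective quasi-isomorphism.

Finally, every tree in \eqref{Eq: dx} and \eqref{Eq: dy} has at least two vertices, which is Condition~(i) of Definition~\ref{Def: minimal}. Order the generators as $P_1,\mu_2,P_2,\mu_3,P_3,\dots$, and let $M_{(k)}$ be spanned by the $k$-th one. The element $\partial\mu_n$ involves only the $\mu_j$ with $j<n$, and $\partial P_n$ involves only the $\mu_p$ with $p\leqslant n$ and the $P_r$ with $r<n$. This is Condition~(ii).
\end{proof}

\begin{remark}
For $d=0$, the complex $N(I,d)$ is, up to suspension, the component of the $L_\infty$ operad with inputs $I$. The Koszulness of the Lie operad \cite{GK94} is therefore a special case of Lemma~\ref{Lem: pure}, and it has not been assumed.
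\end{remark}

\end{document}
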